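\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{qq}{Problem}
\newtheorem{defi}{Definition}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{The Price of Local Envy-Freeness via Spanning Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When a cake is shared among the members of a social network, an allocation
is called \emph{locally envy-free} if nobody prefers a neighbor's share to
her own. Abebe, Kleinberg, and Parkes proved that on every connected
undirected graph with $n$ nodes, this requirement can reduce total welfare
by a factor of $\Omega(\sqrt n)$.

We give a short, self-contained proof of their theorem. It deletes edges
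from a tree for as long as all components keep sizes divisible by
$m=\lfloor\sqrt n\rfloor$, and then counts leaves. The resulting bound,
$m^2/(2m-1)$, is the best possible on every connected graph when $n$ is a
square, and is always within an additive $1/2$ of the best possible.
\end{abstract}

\section{Introduction}\label{intro}

Dividing a resource fairly can be at odds with dividing it efficiently. An
agent who values one part of the resource very highly may have to give up
most of that part, simply because others would envy her for holding it. One
could hope to ease this conflict by limiting who is compared with whom.

Abebe, Kleinberg, and Parkes~\cite{akp} showed that in the worst case this
hope fails. In their model the agents are the nodes of a graph, and only
envy between neighbors counts. Their main result on welfare
\cite[Theorem~4.1]{akp} says that \emph{every} connected undirected graph
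admits valuations under which the absence of such envy costs a factor of
$\Omega(\sqrt n)$.

The valuations come from Caragiannis et al.~\cite{ckkk}. About $\sqrt n$
agents, whom we call \emph{specialists}, each want a different interval of
the cake, and everyone else cares only about length. The difficulty lies in
deciding where the specialists go. A specialist can be content with a very
short piece, so she can shield the agents on one side of her from
comparison with those on the other.

The proof in~\cite{akp} meets this difficulty with a structure called a
$(k,\varepsilon)$-linked partition, which assigns to each specialist a large
private set of agents who can reach her by paths avoiding the other
specialists. A relaxed form of the structure is built first. Trees with many
leaves are treated separately, and the others go through a labeling
procedure with three possible outcomes, the last of which needs a pruning
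argument. A further lemma converts the relaxed form into the required one.
This suggests two questions.

\begin{qq}\label{p1}
Is there one simple rule that places the specialists on every connected
graph?
\end{qq}

\begin{qq}\label{p2}
Does the constant in front of $\sqrt n$ depend on the graph?
\end{qq}

\paragraph*{Overview of Results.}
For Problem~\ref{p1}, we take a tree on $m^2$ of the nodes, where
$m=\lfloor\sqrt n\rfloor$, and break it into as many trees as possible with
sizes divisible by $m$. A one-line induction shows that at least a $1/m$
fraction of the nodes of each tree are leaves, and we put the specialists
there. A leaf shields nobody within its own tree, so each tree can be
analyzed as if it were a complete graph.

This argument loses nothing in the constant, and so it also answers
Problem~\ref{p2}. Together with a known upper bound, it shows that the
worst-case price is $\sqrt n/2+O(1)$ on every connected graph.

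Section~\ref{prelim} fixes the model. Section~\ref{lower} contains the whole
proof of the lower bound, which uses no outside results.
Section~\ref{upper} compares it with the upper bound. The other principal
result of~\cite{akp}, on protocols with a single cutter, is independent of
all this and already has a short proof; we revisit it in
Appendix~\ref{app}.

\subsection{Background on the Price of Fairness}\label{related}

The price of fairness was introduced independently by Caragiannis et
al.~\cite{ckkk} and by Bertsimas, Farias, and Trichakis~\cite{bft}. The
former proved the $\Omega(\sqrt n)$ bound for complete graphs. The latter
bounded the welfare lost by maximizing the product of the utilities, and, as
Bei et al.~\cite{blms} point out, their result gives a matching $O(\sqrt n)$
bound for envy-freeness.

Fair cake cutting on a network of agents was also proposed by Bei, Qiao, and
Zhang~\cite{bqz}. Later work has concentrated on protocols and query
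complexity~\cite{bsw,ghmr,tf}. We know of no earlier proof of the lower
bound for all connected graphs other than the one in~\cite{akp}. From that
proof we keep the valuations, the use of a spanning tree and its leaves, and
the observation that adjacent agents who care only about length must receive
equal lengths. Our contribution is to replace linked partitions with a
minimal forest.

The forest lemma has two relatives in graph theory. For $m=2$, our forest is
the familiar spanning forest with all degrees odd, whose existence is a weak
form of Scott's perfect forest theorem~\cite{scott,clz}. The principle that
a tree with few leaves is easy to cut up is also standard in tree embedding,
where it appears as the alternative between many leaves and many bare
paths~\cite{kri}. We need neither result.

\section{Local Envy-Freeness and Welfare}\label{prelim}

There are $n$ agents, identified with the nodes of an undirected graph $G$.
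The cake is $[0,1]$, and a \emph{piece} is a finite union of intervals,
possibly empty. The valuation $V_i$ of agent $i$ is a non-atomic probability
measure on the cake. An \emph{allocation} $\A=(A_1,\dots,A_n)$ partitions
the cake into pieces, one for each agent. Its \emph{welfare} is
$W(\A)=\sum_i V_i(A_i)$.

\begin{defi}[Local envy-freeness]
An allocation $\A$ is \emph{locally envy-free} on $G$ if
$V_i(A_i)\ge V_i(A_j)$ whenever $j$ is a neighbor of $i$. It is
\emph{envy-free} if this holds for all $i$ and $j$.
\end{defi}

\begin{defi}[Price of local envy-freeness]
For given valuations, the \emph{price of local envy-freeness} on $G$ is the
supremum of $W$ over all allocations, divided by its supremum over the
locally envy-free ones.
\end{defi}

We write $|T|$ for the number of nodes of a tree $T$. A \emph{leaf} of a
rooted tree is a node with no children.

\section{Price of Fairness}\label{pof}

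\subsection{The Lower Bound}\label{lower}

The following is Theorem~4.1 of~\cite{akp}, with an explicit constant.

\begin{thm}\label{main}
Let $G$ be a connected undirected graph on $n$ nodes, and let
$m=\lfloor\sqrt n\rfloor$. For suitable valuations, the price of local
envy-freeness on $G$ is at least $m^2/(2m-1)>m/2$.
\end{thm}

We need one fact about graphs. We state it, deduce the theorem, and then
prove it.

\begin{lm}\label{forest}
A connected graph whose number of nodes is divisible by $m$ has a spanning
forest of rooted trees in which each tree $T$ has size divisible by $m$ and
has at least $|T|/m$ leaves.
\end{lm}

\begin{proof}[Proof of Theorem~\ref{main}]
The price is always at least $1$, so assume $m\ge2$. Apply
Lemma~\ref{forest} to a connected subgraph of $G$ with $m^2$ nodes. In each
tree $T$ of the forest, choose $|T|/m$ leaves to be specialists. This gives
a set $L$ of $m$ specialists in all. Split the cake into $m$ intervals of
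length $1/m$, one for each specialist, and let her valuation be uniform on
her own interval. Every other agent of $G$ values a piece by its length.
Giving each specialist her interval yields welfare $m$.

Now take any locally envy-free allocation, and write $\mu(X)$ for the total
length held by a set $X$ of agents. Fix a tree $T$ of the forest. Its
non-specialists are connected, since only leaves were chosen, and adjacent
ones do not envy each other. Hence they all hold the same length. No
specialist of $T$ holds more than this, since her parent is a
non-specialist and would envy her. So the specialists are a $1/m$ fraction
of $T$ holding its shortest pieces, and
\[
  \mu(L\cap T)\le \mu(T)/m .
\]
Summing over the trees gives $\mu(L)\le 1/m$. A specialist values a piece at
no more than $m$ times its length, so the welfare is at most
\[
  m\,\mu(L)+\bigl(1-\mu(L)\bigr)\le 2-1/m .
\]
The price is therefore at least $m/(2-1/m)=m^2/(2m-1)$.
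\end{proof}

\begin{proof}[Proof of Lemma~\ref{forest}]
Consider the spanning forests in which every tree has size divisible by
$m$; any spanning tree is one. Take one with the fewest edges, and let $T$
be any of its trees, rooted anywhere. Let $s(v)$ and $\ell(v)$ count the
nodes and the leaves of the subtree rooted at $v$. If $v$ is not the root,
then $m$ does not divide $s(v)$, or we could delete the edge above $v$.

We claim that $s(v)\le m\,\ell(v)$ for every $v$. At a leaf this says
$1\le m$. Otherwise, by induction, it holds for each child $c$ of $v$, and
it is strict there because $m$ does not divide $s(c)$. Hence
\[
  s(v)=1+\sum_c s(c)\le 1+\sum_c\bigl(m\,\ell(c)-1\bigr)\le m\,\ell(v).
\]
At the root, the claim says that $T$ has at least $|T|/m$ leaves.
\end{proof}

\subsection{Tightness}\label{upper}

The proof of the main theorem is now complete. To see that its constant
cannot be improved, we compare it with the bound of Bertsimas, Farias, and
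Trichakis~\cite{bft}. Their setting is a convex set of utility vectors, so
we include a derivation for pieces that are finite unions of intervals. It
uses a theorem of Stromquist and Woodall~\cite{sw}: given finitely many
non-atomic finite measures on an interval and $\alpha\in[0,1]$, some finite
union of intervals carries exactly an $\alpha$ fraction of each measure.

\begin{thm}[after \cite{bft}]\label{ub}
For every graph on $n$ nodes and all valuations, the price of local
envy-freeness is at most $n/(2\sqrt n-1)$.
\end{thm}

\begin{proof}
Fix an allocation $\B$, and put $w_i=V_i(B_i)$. Consider nonnegative
$n\times n$ matrices $x$ with $\sum_i x_{ij}=1$ for all $j$, where $x_{ij}$
is the fraction of $B_j$ given to agent $i$. Let
$u_i(x)=\sum_j x_{ij}V_i(B_j)$. Choose $x$ to maximize $\prod_i u_i(x)$, and
write $u_i=u_i(x)$. These numbers are positive, since equal fractions give a
positive product. Applying the Stromquist--Woodall theorem repeatedly within
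each $B_j$, with intervals laid end to end, gives an allocation $\A$ with
$V_i(A_h)=\sum_j x_{hj}V_i(B_j)$ for all $i$ and $h$.

For any other such matrix $y$, the derivative of $\sum_i\log u_i(\cdot)$ at
$x$ in the direction $y-x$ is nonpositive. That is,
$\sum_i u_i(y)/u_i\le n$. If $y$ is obtained from $x$ by transferring agent
$h$'s share to agent $i$, this reads $V_i(A_h)\le u_i$. So $\A$ is
envy-free, and in particular $u_i\ge1/n$. If $y$ is the identity matrix, it
reads $\sum_i w_i/u_i\le n$. Finally,
\[
  u_i+\frac{w_i}{n u_i}\ \ge\ \frac1n+\frac{2\sqrt n-1}{n}\,w_i .
\]
Indeed, both sides are affine in $w_i\in[0,1]$; the case $w_i=0$ is
$u_i\ge 1/n$, and the case $w_i=1$ is the AM--GM inequality. Summing over
$i$ gives $W(\A)+1\ge 1+\frac{2\sqrt n-1}{n}W(\B)$.
\end{proof}

Let $f(t)=t^2/(2t-1)$. By Theorems~\ref{main} and~\ref{ub}, the worst-case
price on any connected graph lies between $f(\lfloor\sqrt n\rfloor)$ and
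$f(\sqrt n)$. These values agree when $n$ is a square. They always differ by
less than $1/2$, since $0\le f'(t)<1/2$ for $t\ge1$.

\section{Conclusion and Future Work}\label{conc}

The lower bound of Abebe, Kleinberg, and Parkes follows from counting the
leaves of a minimal forest. When $n$ is a square, the same count shows that
all connected graphs, from the path to the complete graph, have exactly the
same worst-case price. We do not know whether this holds for every $n$.

Our argument does not address the corresponding question of~\cite{akp} for
local proportionality, where an agent compares her share only with the
average of her neighbors' shares. In that setting a single edge no longer
imposes a constraint of its own, so we cannot pass to a spanning forest.

\appendix

\section{Protocols with a Single Cutter}\label{app}

Here $G$ is directed and has no loops, and an edge $(i,j)$ requires that $i$
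not envy $j$. In an \emph{oblivious single-cutter protocol}, a designated
agent cuts the cake into finitely many pieces using only her own valuation,
and the agents then choose among these pieces without further cuts.

Theorems~3.2 and~3.3 of~\cite{akp} say that such a protocol can guarantee
local envy-freeness exactly when deleting some node makes $G$ acyclic. If
agents may receive nothing, this needs a qualification: on the disjoint
union of $K_2$ and $K_3$, the two agents of $K_2$ can share the whole cake
by cut-and-choose. The version below covers all graphs and agrees with
theirs when $G$ is strongly connected. Both the protocol and the use of
geometric values are from~\cite{akp}. A \emph{source component} is a
strongly connected component that no edge enters from outside.

\begin{thm}
Some oblivious single-cutter protocol guarantees local envy-freeness on $G$
if and only if $G$ has a source component $H$ that becomes acyclic when one
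node is deleted.
\end{thm}

\begin{proof}
Suppose $H-c$ is acyclic, with $c\in H$. Agent $c$ cuts $|H|$ pieces that she
values equally. The agents of $H-c$ each take a favorite remaining piece, in
topological order, and $c$ takes the last. The cutter is indifferent among
the pieces, and each other agent of $H$ chooses before her out-neighbors in
$H$. The agents outside $H$ get nothing and have no edges into $H$. So there
is no envy along any edge.

Conversely, give the cutter $c$ the uniform valuation, and let
$P_1,\dots,P_t$ be the pieces of positive length that she cuts. Give all
other agents one common valuation, uniform on each $P_r$, under which $P_r$
has value proportional to $2^r$. Call an agent \emph{served} if she receives
some $P_r$. In a locally envy-free outcome, anyone with an edge to a served
agent is served. Since someone is served, so is every agent of some source
component $H$. Around a cycle in $H-c$, the absence of envy would force all
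shares to have equal value. This is impossible, because disjoint nonempty
sets of powers of two have different sums. So $H-c$ is acyclic.
\end{proof}

\end{document}
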